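\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Explicit isometric embeddings of metrics depending on one variable: codimension three in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$-dimensional (pseudo)-Riemannian metrics whose components depend on a single coordinate. Embeddings that keep the translational symmetry of such a metric generically need about $n^2/2$ ambient dimensions. We show that if this symmetry is given up, the equation for the induced metric reduces to a linear ODE and yields a global embedding in $n+3$ dimensions, or in $n+4$ dimensions if a horizon has to be crossed. The surfaces admit bendings governed by an arbitrary function. For generic metrics codimension three is the least possible for all $n\geq4$, even locally. For $n\geq6$ the ambient signature is optimal as well, and codimension four cannot be lowered across a horizon. As examples we embed the Kasner universes of all dimensions and the deformed G\"odel universe in elementary functions. For metrics depending on a fixed number $r\geq2$ of coordinates, the largest codimension that is needed grows linearly with $n$.
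\end{abstract}

\section{Introduction}
To embed an $n$-dimensional metric $g$ isometrically in the flat space $\R^{P,Q}$, which has $P$ positive and $Q$ negative squares, one has to find an embedding function $y$ obeying
\begin{align}\label{metric}
\ip{\partial_\mu y}{\partial_\nu y}=g_{\mu\nu}.
\end{align}
We write $N=P+Q$ for the ambient dimension and $m=N-n$ for the codimension. The least $m$ for which \eqref{metric} has a smooth solution near a point, in some signature, is the embedding class at that point. For analytic metrics the Janet--Cartan--Friedman theorem \cite{friedman} provides local solutions with $N=n(n+1)/2$, but gives no formula for them.

Formulas are usually obtained from symmetry. In \cite{ps} the surface is required to have the whole symmetry of the metric. Sheykin, Markov, Fedulov and Paston \cite{smfp} observed that it is enough to keep a subgroup which still turns \eqref{metric} into ODEs. In this way they bent the 3-sphere, recovered the embedding of the spatially flat Friedmann model, and embedded the deformed G\"odel universe in eight dimensions. The idea was made into an algorithm for commuting Killing vectors in \cite{btz}, and it has recently been combined with the Kerr--Schild decomposition to embed the Kerr metric in twelve dimensions \cite{kerr}.

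Commuting translations reduce \eqref{metric} to ODEs when the metric has the form
\begin{align}\label{g}
g=G_{ij}(s)\,dx^idx^j+2A_i(s)\,dx^ids+B(s)\,ds^2,\qquad x\in\R^k,\quad s\in I,\quad n=k+1,
\end{align}
where $I$ is an interval. This class includes Bianchi~I cosmologies, planar black branes and the G\"odel universe. The algorithm of \cite{btz} spends two ambient dimensions on each component of $G$. It thus gives $N=2k+1$ for diagonal $G$ and $N=k(k+1)+1$ for general $G$, and its result need not be global.

In this paper we show that \emph{every} smooth metric \eqref{g} with nondegenerate $G$ has a global embedding with $N=k+4$, and that for generic metrics with $k\geq3$ nothing smaller is possible. The gain comes from lowering the symmetry further than in \cite{smfp}. The surface is not required to be invariant under any translation, and we prove that invariant surfaces cannot, in general, reach this dimension.

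The construction has two known ingredients. For $A=0$ the metric \eqref{g} is induced on the hypersurface $v=\int B\,ds$ of the plane wave $G_{ij}dx^idx^j+ds\,dv$. A plane wave can be brought from Rosen to Brinkmann form by a linear ODE (see \cite{bfp}), and waves in Brinkmann form embed with codimension two \cite{collinson,bfp,gibbons}. We have not seen these facts applied to the metrics \eqref{g}. The lower bounds use the flat bilinear forms of Cartan and Moore \cite{moore,dt}.

Section 2 contains the general embedding and its comparison with symmetric ones. Sections 3 and 4 give examples. In section 5 we prove that the dimension and the signature are minimal, and in section 6 we treat $n=4$, which needs a separate argument. Section 7 deals with metrics depending on several variables. In section 8 we summarize the procedure and comment on the bending conjecture of \cite{smfp}.

\section{Metrics depending on one variable}
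We call the hypersurfaces $s=\text{const}$ orbits. A prime denotes $d/ds$, and $K=G'/2$. Products of one-forms are symmetric, so $dU\,dV$ is a flat metric of signature $(1,1)$.

\begin{theorem}\label{main}
Let $g$ be a smooth nondegenerate metric \eqref{g} on $I\times\R^k$.
\begin{itemize}
\item[(a)] If $G$ is nondegenerate on $I$, with signature $(p,q)$, then $g$ has a global isometric embedding in $\R^{p+2,q+2}$. The codimension is three.
\item[(b)] With no assumption on $G$, a metric $g$ of signature $(P_0,Q_0)$ has a global isometric embedding in $\R^{P_0+2,Q_0+2}$. The codimension is four.
\end{itemize}
In both cases the embedding is given by \eqref{emb} and contains an arbitrary function $u(s)$ with $u''\neq0$.
\end{theorem}

\begin{proof}
We first find a matrix $E(s)$ with $k$ linearly independent columns and a constant nondegenerate symmetric matrix $\eta$ such that
\begin{align}\label{E}
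E^T\eta E=G,\qquad E^T\eta E'=K.
\end{align}
In case (a) let $\eta$ have signature $(p,q)$, put $S=G^{-1}K$, and solve the linear equation
\begin{align}\label{ode}
E'=ES,\qquad E(s_0)^T\eta E(s_0)=G(s_0).
\end{align}
The solution exists and is invertible on all of $I$. Both $E^T\eta E$ and $G$ satisfy $Z'=S^TZ+ZS$, so they coincide. Then $E^T\eta E'=GS=K$.

In case (b) let $\eta$ have signature $(P_0,Q_0)$. Let $\hat g(s)$ be the $n\times n$ matrix of $g$ and $\Gamma(s)$ the matrix of Christoffel symbols $\Gamma^\mu{}_{s\nu}$. Solve $F'=F\Gamma$ with $F(s_0)^T\eta F(s_0)=\hat g(s_0)$. Since $\hat g'=\Gamma^T\hat g+\hat g\Gamma$, we have $F^T\eta F=\hat g$ on $I$. Let $E$ consist of the columns of $F$ that correspond to the $x^i$. Then $E^T\eta E=G$, and
\[
(E^T\eta E')_{ij}=\Gamma_{i,sj}=\tfrac12(\partial_sg_{ij}+\partial_jg_{is}-\partial_ig_{sj})=K_{ij}.
\]

Now put $X=E(s)x$. By \eqref{E},
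\[
dX^T\eta\,dX=G_{ij}dx^idx^j+2\,ds\;x^TK\,dx+(x^TE'^T\eta E'x)\,ds^2 .
\]
Because $K$ is symmetric, the mixed terms of $g-dX^T\eta\,dX$ are $ds$ times an $x$-gradient. Explicitly,
\begin{gather}
g=dX^T\eta\,dX+ds\,d\Phi+\Psi\,ds^2,\label{split}\\
\Phi=2A_ix^i-x^TKx,\qquad \Psi=B-2A_i'x^i+x^TMx,\qquad M=K'-E'^T\eta E'.\label{PhiPsi}
\end{gather}
Consider the embedding function with components
\begin{align}\label{emb}
X=E(s)x,\qquad U_1=s,\qquad U_2=u(s),\qquad V_1=\Phi+\frac{u'}{u''}\Psi,\qquad V_2=-\frac{\Psi}{u''}
\end{align}
in the flat space with metric $dX^T\eta\,dX+dU_1dV_1+dU_2dV_2$. Since $V_1=\Phi-u'V_2$,
\[
dU_1dV_1+dU_2dV_2=ds\,(dV_1+u'dV_2)=ds\,(d\Phi-u''V_2\,ds)=ds\,d\Phi+\Psi\,ds^2 .
\]
Together with \eqref{split} this proves \eqref{metric}. The point $(s,x)$ is recovered smoothly from $(U_1,X)$, so the map is an embedding.
\end{proof}

If $I=\R$, which can always be arranged by changing $s$, the embedding is proper. It is analytic when $g$ and $u$ are. In case (a) the matrix $M$ is
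\begin{align}\label{M}
M=K'-KG^{-1}K,
\end{align}
and from now on $M$ means \eqref{M}.

A change of $u$ is an isometric bending of the surface. Suppose that the embeddings built from $u$ and $\tilde u$ differ by an ambient motion. Then $\tilde u$ is an affine combination of the components \eqref{emb}. Setting $x=0$, we see that it lies in the span of the five functions $1$, $s$, $u$, $B/u''$, $u'B/u''$. Hence infinitely many of the bending parameters are essential.

Let us compare this with symmetric surfaces in the sense of \cite{ps,smfp,btz}. An embedding is symmetric under the translations of $x$ if there are commuting ambient Killing fields $\xi_1,\dots,\xi_k$ with $\partial_iy=\xi_i(y)$.

\begin{proposition}\label{sym}
If $\delta$ of the functions $G_{ij}(s)$ are algebraically independent, then every symmetric embedding of \eqref{g} has $N\geq k+\delta$.
\end{proposition}

\begin{proof}
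The functions $\Pi_{ij}=\ip{\xi_i}{\xi_j}$ are polynomials on the ambient space, and their restrictions to the surface are the $G_{ij}(s)$. Hence $\delta$ of them are algebraically independent. By the Jacobian criterion their differentials are linearly independent on a dense open set. The fields $\xi_l$ are commuting Killing fields, so $\xi_l\Pi_{ij}=0$. They are also linearly independent on a dense open set, because they are affine and are independent on the surface. Thus $\delta\leq N-k$.
\end{proof}

All components of $G$ can be independent. An example is $G_{ij}=\delta_{ij}+e^{\alpha_{ij}s}$ for large negative $s$, with positive $\alpha_{ij}=\alpha_{ji}$ that are linearly independent over $\mathbb{Q}$ for $i\leq j$. A symmetric embedding then needs $N\geq k(k+3)/2$, whereas \eqref{emb} has $N=k+4$. For $n=4$ these numbers are 9 and 7, and for $n=11$ they are 65 and 14.

\section{Kasner and Friedmann universes}
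For the Kasner metric
\begin{align}\label{kasner}
g=dt^2-\sum_{j=1}^kt^{2p_j}(dx^j)^2,\qquad t>0,
\end{align}
with arbitrary exponents, take $s=t$, $\eta=-1$, $E=\operatorname{diag}(t^{p_j})$ and $u=t^2/2$. Then \eqref{emb} becomes
\begin{align}\label{kasemb}
\begin{split}
&X_j=t^{p_j}x^j,\qquad U_1=t,\qquad U_2=t^2/2,\\
&V_1=t+\frac1t\sum_jp_j(2-p_j)X_j^2,\qquad V_2=-1+\frac1{t^2}\sum_jp_j(p_j-1)X_j^2 .
\end{split}
\end{align}
The ambient metric $dU_1dV_1+dU_2dV_2-\sum dX_j^2$ has two timelike directions. The surface is a part of an algebraic variety, even when the exponents are irrational.

For the spatially flat Friedmann model $dt^2-a(t)^2dx^Tdx$ with $\dot a\neq0$ we can take $s=a$. Then $M=0$ and $\Psi=1/\dot a^2$ depends on $s$ alone. The term $\Psi\,ds^2$ in \eqref{split} can now be absorbed in $ds\,d\Phi$, and the pair $U_2,V_2$ is not needed:
\[
X=ax,\qquad U_1=a,\qquad V_1=a\,x^Tx+\int\frac{dt}{\dot a}.
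\]
This is Robertson's embedding \cite{robertson}, which was rederived in \cite{smfp}. Formula \eqref{emb} can therefore be viewed as its extension to arbitrary anisotropy.

\section{G\"odel universe}
Up to a constant factor, the deformed G\"odel metric of \cite{rooman,smfp} can be written globally on $\R^4$ as
\begin{align}\label{godel}
g=(dt+\mu e^sdx)^2-e^{2s}dx^2-ds^2-dz^2,
\end{align}
where $\mu^2=2$ gives the G\"odel universe. It has the form \eqref{g}, and \eqref{ode} is solved by a boost with rapidity linear in $s$. Put $\xi=t+\mu e^sx$ and $\zeta=e^sx$. Then
\begin{align}\label{godemb}
X^\pm=e^{\mp\mu s/2}(\xi\pm\zeta),\qquad \Phi=\zeta^2-\mu\xi\zeta,\qquad \Psi=-1+\frac{\mu^2}{4}\xi^2+\Big(\frac{3\mu^2}{4}-1\Big)\zeta^2 .
\end{align}
Indeed, differentiation gives
\[
dX^+dX^-=(dt+\mu e^sdx)^2-e^{2s}dx^2-ds\,(d\Phi-\partial_s\Phi\,ds)+\Big[\frac{\mu^2}{4}\zeta^2-\Big(\zeta-\frac\mu2\xi\Big)^2\Big]ds^2 .
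\]
Since $\partial_s\Phi=(2-\mu^2)\zeta^2-\mu\xi\zeta$, we obtain $g=dX^+dX^--dz^2+ds\,d\Phi+\Psi\,ds^2$. So $X^\pm$, $z$ and the four functions $U_{1,2},V_{1,2}$ of \eqref{emb} embed \eqref{godel} in $\R^{3,4}$, for every $\mu$.

This takes one dimension fewer than \cite{rooman,smfp,btz}. The four-parameter family of \cite{smfp} is in general only local, and its global member is periodic in time. Here every $u$ with $u''\neq0$ gives a global injective embedding. We do not claim that seven is the least dimension for \eqref{godel}: its matrix $K$ is degenerate, so the bounds below do not apply to it.

\section{Minimal dimension and signature}
Fix an orbit $s=s_0$ on which $G$ is nondegenerate. A shift $x\to x+\int G^{-1}A\,ds$ and a change of $s$ bring the metric near this orbit to the form
\begin{align}\label{gauss}
g=G_{ij}(s)\,dx^idx^j+\varepsilon\,ds^2,\qquad\varepsilon=\pm1 .
\end{align}
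The shift leaves $G$ unchanged. A change of $s$ rescales $K$, and replaces $M$ by a nonzero multiple of $M$ plus a multiple of $K$. Therefore the number
\[
\rho=\min_{\lambda\in\R}\rank(M-\lambda K)
\]
can be computed in the original coordinates. We call the orbit \emph{generic} if $K$ is nondegenerate and $K^{-1}M$ has $k$ distinct complex eigenvalues. This is an open dense condition on $G,G',G''$ at $s_0$, it does not depend on the choice of $s$, and it implies $\rho\geq k-1$.

\begin{theorem}\label{lower}
Let $G$ have signature $(p,q)$ and let $K$ be nondegenerate at $s_0$. Suppose that the codimension $m=P+Q-n$ satisfies $m\leq\min(k-2,\rho)$. Then a neighbourhood of a point of the orbit $s=s_0$ can be isometrically immersed in $\R^{P,Q}$ if and only if $P\geq p+2$ and $Q\geq q+2$.
\end{theorem}

No symmetry of the surface is assumed here. Sufficiency follows from Theorem~\ref{main}(a). To prove necessity, let $y$ be an immersion of \eqref{gauss}. At a given point let $\nu=\partial_sy$, and let $W$ be the orthogonal complement of the vectors $\partial_iy$. The space $W$ has dimension $m+1$ and signature $(P-p,Q-q)$, and it contains $\nu$. The only nonzero Christoffel symbols are $\Gamma^s{}_{ij}=-\varepsilon K_{ij}$ and $\Gamma^j{}_{si}=S^j{}_i$, where $S=G^{-1}K$. Hence
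\begin{align}\label{second}
\partial_i\partial_jy=\beta_{ij},\qquad\partial_s\partial_iy=S^j{}_i\,\partial_jy+c_i,\qquad\partial_s^2y=b,
\end{align}
where $\beta_{ij},c_i,b\in W$ and
\begin{align}\label{nu}
\ip{\beta_{ij}}{\nu}=-K_{ij},\qquad\ip{c_i}{\nu}=\ip{b}{\nu}=0 .
\end{align}
Differentiating $\ip{\partial_\mu\partial_\kappa y}{\partial_\lambda y}=\Gamma_{\lambda,\mu\kappa}$ and antisymmetrizing gives the Gauss equation
\begin{align}\label{GE}
\ip{\partial_\mu\partial_\kappa y}{\partial_\lambda\partial_\sigma y}-\ip{\partial_\mu\partial_\sigma y}{\partial_\lambda\partial_\kappa y}=\partial_\sigma\Gamma_{\lambda,\mu\kappa}-\partial_\kappa\Gamma_{\lambda,\mu\sigma}.
\end{align}
Regard $\beta$ and $c$ as a bilinear and a linear map on $T=\R^k$. The components of \eqref{GE} with no, one and two indices $s$ say that
\begin{gather}
\ip{\beta(v_1,v_2)}{\beta(v_3,v_4)}\ \text{ is totally symmetric},\label{G1}\\
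\ip{c(v_1)}{\beta(v_2,v_3)}\ \text{ is totally symmetric},\label{G2}\\
M(v_1,v_2)=\ip{c(v_1)}{c(v_2)}-\ip{b}{\beta(v_1,v_2)}.\label{G3}
\end{gather}
Write $\beta_f=\beta(f,\cdot)$, and call $f\in T$ regular if $\beta_f$ has the largest possible rank. Regular vectors form a dense open set. The first lemma is due to Moore \cite{moore}; we recall its short proof.

\begin{lemma}\label{moore}
Let $\beta$ be a symmetric bilinear map satisfying \eqref{G1}, and let $f$ be regular. Then $\beta(v,z)\in\beta_f(T)\cap\beta_f(T)^\perp$ for all $v\in T$ and $z\in\ker\beta_f$.
\end{lemma}

\begin{proof}
By \eqref{G1}, $\ip{\beta(v,z)}{\beta(f,v')}=\ip{\beta(v,v')}{\beta(f,z)}=0$ for all $v'$. Next, $\beta_{f+tv}(z)=t\beta(v,z)$. If $\beta(v,z)$ were not in $\beta_f(T)$, then $\beta_{f+tv}$ would have larger rank than $\beta_f$ for small $t\neq0$.
\end{proof}

\begin{lemma}\label{null}
Assume that $K$ is nondegenerate, that $W$ contains no totally null two-plane, and that $\ker\beta_f\neq0$ for a regular $f$.
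\begin{itemize}
\item[(a)] There is a null vector $w$ such that $\ip{w}{\nu}=-1$, $\beta_f(T)\subset w^\perp$, and $\beta(v,z)=K(v,z)w$ for $z\in\ker\beta_f$. For each nonzero $z\in\ker\beta_f$ the form $\varphi=\ip{w}{\beta}$ is a multiple of $K(\cdot,z)\otimes K(\cdot,z)$. In particular, $\varphi=0$ if $\dim\ker\beta_f\geq2$.
\item[(b)] If $\varphi=0$ and $k\geq m+1$, then $\rho\leq m-1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $\beta_f(T)\cap\beta_f(T)^\perp$ is totally null, so its dimension is at most one. It contains all $\beta(v,z)$ with $z\in\ker\beta_f$, and $\ip{\beta(v,z)}{\nu}=-K(v,z)$ does not vanish identically. Hence it is spanned by a vector $w$ with $\ip{w}{\nu}=-1$, and $\beta(v,z)=K(v,z)w$. Now \eqref{G1} gives
\[
K(v,z)\,\varphi(v',v'')=K(v',z)\,\varphi(v,v''),
\]
which proves the claim about $\varphi$.

(b) The plane spanned by $\nu$ and $w$ has signature $(1,1)$. Its orthogonal complement $W_0$ in $W$ has dimension $m-1$. It is definite, since a null vector in it would span a totally null plane with $w$. From $\varphi=0$ and \eqref{nu} we get
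\[
\beta=Kw+L,\qquad L(v,v')\in W_0,
\]
and $L$ again satisfies \eqref{G1}. Let $d\leq m-1$ be the dimension of the span of the values of $L$. As $W_0$ is definite, Lemma~\ref{moore} applied to $L$ gives a subspace $Z\subset T$ with $L(\cdot,Z)=0$ and $\dim Z\geq k-d\geq2$.

Put $\alpha(v)=\ip{c(v)}{w}$. For $z\in Z$, condition \eqref{G2} reads $\alpha(v)K(v',z)=\alpha(v')K(v,z)$. So $\alpha$ is proportional to $K(\cdot,z)$ for every nonzero $z\in Z$, which forces $\alpha=0$. Thus $c$ takes values in $W_0$. For $z\in Z$ we then have
\[
\ip{c(z)}{L(v,v')}=\ip{c(z)}{\beta(v,v')}=\ip{c(v)}{\beta(z,v')}=\alpha(v)K(z,v')=0 .
\]
Hence $c(Z)$ has dimension at most $m-1-d$, and $Z\cap\ker c$ has codimension at most $m-1$ in $T$. By \eqref{G3}, the form $M+\ip{b}{w}K=\ip{c}{c}-\ip{b}{L}$ has this subspace in its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that $P-p\leq1$ or $Q-q\leq1$. Then $W$ contains no totally null two-plane. Since $\dim W=m+1<k$, we have $\ker\beta_f\neq0$. By Lemma~\ref{null}(a), $\rank\beta_f\leq m$, so the kernel has dimension at least two and $\varphi=0$. Lemma~\ref{null}(b) gives $\rho\leq m-1$, contrary to the assumption.
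\end{proof}

\begin{corollary}\label{cor}
In the following statements $G$ and $K$ are nondegenerate on the orbits considered.
\begin{itemize}
\item[(i)] If $n\geq5$ and $\rho\geq2$, the embedding class is exactly three.
\item[(ii)] If $n\geq6$ and $\rho\geq3$, then $\R^{p+2,q+2}$ is the only possible ambient space of dimension $n+3$.
\item[(iii)] Let $n\geq6$, and let $\rho\geq3$ on two orbits with opposite signs $\varepsilon$. Then the least codimension of a global isometric immersion of $I\times\R^k$ is exactly four.
\item[(iv)] A Lorentzian metric \eqref{g} with a generic spacelike orbit has no local immersion near that orbit in a Minkowski space of dimension less than $2n-2$.
\end{itemize}
\end{corollary}

\begin{proof}
Statements (i) and (ii) follow from Theorem~\ref{lower} with $m\leq2$ and $m=3$. In (iii) the two orbits have signatures $(P_0-1,Q_0)$ and $(P_0,Q_0-1)$. If $m\leq3$, Theorem~\ref{lower} on these orbits gives $Q\geq Q_0+2$ and $P\geq P_0+2$, which is impossible. Codimension four is reached by Theorem~\ref{main}(b). In (iv) we have $\rho\geq k-1$, so every immersion with $m\leq k-2$ has two timelike directions.
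\end{proof}

For a diagonal metric with $G_{jj}=\pm a_j^2$, the eigenvalues of $K^{-1}M$ are $a_j''/a_j'$. For \eqref{kasner} they equal $(p_j-1)/t$. So for $k\geq4$ the embedding \eqref{kasemb} is minimal whenever all $p_j$ are nonzero and no $k-1$ of them coincide. An example for (iii) is the anisotropic black brane
\[
h(s)\,(dx^1)^2-2\,dx^1ds-\sum_{j=2}^ks^{2\alpha_j}(dx^j)^2,\qquad k\geq5,\quad s>0,
\]
with distinct nonzero $\alpha_j$, on any interval that contains a simple zero of $h$. Near this zero, on either side of it, $K$ is nondegenerate and $\rho\geq k-2$.

\section{Four-dimensional spacetimes}
For $k=3$ Theorem~\ref{lower} does not exclude codimension two, and we have to use the dependence of $y$ on $s$ as well.

\begin{theorem}\label{four}
Let $k=3$, and let the orbit $s=s_0$ of \eqref{gauss} be generic. Suppose that a neighbourhood of one of its points has an isometric immersion of codimension at most two. Then near $s_0$
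\begin{align}\label{diag}
G=\sum_{j=1}^3a_j(s)^2(\ell^j)^2,\qquad\sum_{j=1}^3\gamma_j\,a_j'(s)^2=1,
\end{align}
where the $\ell^j$ are constant complex covectors dual to an eigenbasis of $K^{-1}M$ at $s_0$, and the $\gamma_j$ are nonzero complex constants. In all other cases the embedding class is exactly three.
\end{theorem}

\begin{proof}
We may assume that $m=2$, so that $\dim W=3$ and $W$ contains no totally null two-plane. We also shrink the neighbourhood so that all its orbits are generic. The first three steps hold at each of its points.

\emph{Step 1: $\beta_f$ is invertible for regular $f$.} Suppose not. Choose a regular $f$ with $K(f,f)\neq0$ and a nonzero $z\in\ker\beta_f$, and put $\ell=K(\cdot,z)$. By Lemma~\ref{null}(a), $\varphi=\kappa\,\ell\otimes\ell$. Since $\rho\geq2$, Lemma~\ref{null}(b) shows that $\kappa\neq0$. Hence the kernel is one-dimensional and $\beta_f(T)=w^\perp$.

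We have $\ell(f)=0$ because $\beta(f,z)=0$. We also have $\ell(z)=0$, because $\varphi(z,z)=K(z,z)\ip{w}{w}=0$. The vectors $f$ and $z$ are independent, as $K(f,f)\neq0=K(z,z)$. Complete them to a basis by a vector $v$ with $\ell(v)=1$. The map $\beta_{f+tv}$ acts on this basis as follows.
\begin{itemize}
\item It sends $z$ to $tw$.
\item It sends $f$ to $\beta(f,f)+t\beta(f,v)\in w^\perp$. This is a multiple of $w$ for at most one $t$, since $\beta(f,f)$ and $\beta(f,v)$ span $w^\perp$.
\item It sends $v$ to a vector whose product with $w$ is $t\kappa$.
\end{itemize}
So $\beta_{f+tv}$ has rank three for almost all $t$, a contradiction.

\emph{Step 2: $c=0$.} Let $f$ be regular, and define $z_0$ by $\beta(f,z_0)=\nu$. By \eqref{G1} and \eqref{nu}, $\ip{\beta(z_0,v)}{\beta(f,v')}=-K(v,v')$, so $\beta_{z_0}$ is invertible too. By \eqref{G2},
\[
\ip{c(f)}{\beta(z_0,v)}=\ip{c(v)}{\beta(z_0,f)}=\ip{c(v)}{\nu}=0
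\]
for all $v$. Thus $c$ vanishes on all regular vectors, and therefore on $T$.

\emph{Step 3: $\beta$ is diagonal.} Extend all forms complex bilinearly, and let $K^{-1}Me_j=\lambda_je_j$. Define $z_1$ by $\beta(f,z_1)=b$. By \eqref{nu}, \eqref{G3} and \eqref{G1},
\[
0=(\lambda_jK-M)(e_j,v)=\ip{b-\lambda_j\nu}{\beta(e_j,v)}=\ip{\beta(f,v)}{\beta(e_j,z_1-\lambda_jz_0)}
\]
for all $v$. Hence $\beta(e_j,z_1)=\lambda_j\beta(e_j,z_0)$. Substituting this in $\ip{\beta(e_j,z_1)}{\beta(e_i,v)}=\ip{\beta(e_i,z_1)}{\beta(e_j,v)}$ and using \eqref{G1}, we obtain
\[
(\lambda_i-\lambda_j)\ip{\beta(e_i,e_j)}{\beta(z_0,v)}=0 .
\]
So $\beta(e_i,e_j)=0$ for $i\neq j$. The vectors $w_j=\beta(e_j,e_j)$ therefore form a basis of the complexification of $W$. They are mutually orthogonal by \eqref{G1}, and hence not null.

\emph{Step 4: dependence on $s$.} From now on $e_j$ and $w_j$ refer to the given point $(s_0,x_0)$. Since $c=0$, equation \eqref{second} is a linear ODE for the vectors $\partial_iy$. Its solution is
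\[
\partial_iy(s,x)=C^j{}_i(s)\,\partial_jy(s_0,x),\qquad C'=CS,\quad C(s_0)=1 .
\]
Differentiating with respect to $x$ at $x_0$ gives $\beta|_s(v,v')=\beta|_{s_0}(Cv,v')$. The left side is symmetric, so in the basis $e_j$ we have $C^j{}_iw_j=C^i{}_jw_i$, with no summation. Hence $Ce_j=a_j(s)e_j$.

At $s_0$, for $i\neq j$, \eqref{nu} gives $K(e_i,e_j)=0$, while $K=GS$ gives $K(e_i,e_j)=a_j'G(e_i,e_j)$. Here $a_j'(s_0)\neq0$ because $K$ is nondegenerate. So the $e_j$ are $G(s_0)$-orthogonal, and we may take them orthonormal. Then $G(s)=C^TG(s_0)C$ is the first formula of \eqref{diag}.

Finally, at $(s,x_0)$ the vectors $\beta(e_j,e_j)=a_jw_j$ lie in the complexification of $W$, so the same $w_j$ form an orthogonal basis of it. By \eqref{nu}, $\ip{\nu}{w_j}=-a_j'$. Expanding $\nu$ in this basis gives $\varepsilon=\sum_ja_j'^2/\ip{w_j}{w_j}$, which is the second formula.
\end{proof}

The first condition in \eqref{diag} fails if $G^{-1}K$ and $G^{-1}M$ do not commute at $s_0$. So a general non-diagonal Bianchi~I metric has class exactly three. The second condition fails for every Kasner metric with three distinct nonzero exponents, since the functions $t^{2p_j-2}$ are linearly independent and at most one of them is constant. Thus \eqref{kasemb} is minimal in this case too.

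For diagonal four-dimensional metrics, seven dimensions were already accessible by the method of \cite{btz}, and only the lower bound is added here. Vacuum spacetimes of class two have also been studied by other means \cite{hodgkinson,barnes}, and we claim no priority for individual four-dimensional vacuum examples.

\section{Metrics depending on several variables}
Now let $s=(s^1,\dots,s^r)$ range over a domain $\Omega\subset\R^r$, so that $n=k+r$ and
\begin{align}\label{many}
g=G_{ij}(s)\,dx^idx^j+2A_{ia}(s)\,dx^ids^a+B_{ab}(s)\,ds^ads^b .
\end{align}

\begin{theorem}\label{several}
Every metric \eqref{many} on $\Omega\times\R^k$ has a global isometric embedding in $2k+r(r+3)$ dimensions, which is obtained without any integration. For $r\geq2$ there are metrics \eqref{many} whose embedding class is at least $\lfloor k/2\rfloor$.
\end{theorem}

\begin{proof}
Put
\[
\Phi_a=2A_{ia}x^i-\tfrac12\partial_aG_{ij}\,x^ix^j,\qquad\Psi_{ab}=B_{ab}-\tfrac12(\partial_a\Phi_b+\partial_b\Phi_a).
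\]
Then $g=dx^i\,d(G_{ij}x^j)+ds^ad\Phi_a+\Psi_{ab}\,ds^ads^b$, which can be rewritten as
\[
g=dx^i\,d(G_{ij}x^j)+ds^a\,d(\Phi_a+\Psi_{ab}s^b)-\tfrac12\,d(s^as^b)\,d\Psi_{ab}.
\]
This is a sum of $k+r+r(r+1)/2$ terms $dU\,dV$. The coordinates $x$ and $s$ are among the functions $U$, so the resulting map is an embedding. (Solving linearly for the null partners of fixed functions is a classical device in indefinite signature, cf.\ \cite{greene}.)

For the lower bound take $A=0$, $B=1$ and $G=1+2s^1S_1+2s^2S_2$ near $s=0$, with constant symmetric matrices $S_1,S_2$. At $s=0$ any immersion satisfies $\partial_a\partial_iy=(S_a)_{ij}\partial_jy+c_{ai}$ for $a=1,2$, with normal vectors $c_{ai}$. Take \eqref{GE} with $\mu,\lambda$ corresponding to $s^1,s^2$ and $\kappa,\sigma$ to $x^i,x^j$. Its right side vanishes, so
\[
[S_1,S_2]_{ij}=\ip{c_{1j}}{c_{2i}}-\ip{c_{1i}}{c_{2j}} .
\]
The matrix on the right has rank at most $2m$. Let $S_1$ and $S_2$ be block diagonal, with $\lfloor k/2\rfloor$ blocks $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ respectively, and a zero entry if $k$ is odd. Their commutator has rank $2\lfloor k/2\rfloor$.
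\end{proof}

Thus the codimension stays bounded, as $n$ grows, only for metrics of one variable. For any other fixed number of variables its worst value grows linearly with $n$, in contrast to the quadratic Janet--Cartan--Friedman bound.

\section{Discussion}
For metrics depending on one variable we have obtained a global embedding of the least generic dimension. The procedure consists of the following steps:
\begin{itemize}
\item Choose coordinates in which the metric takes the form \eqref{g}.
\item Solve the linear equation \eqref{ode}, or its $n\times n$ version if the orbits become null somewhere.
\item Compute $\Phi$ and $\Psi$ from \eqref{PhiPsi}, choose $u$, and write down \eqref{emb}. No check of globality is needed.
\item Test minimality using $K$ and $M$, by Corollary~\ref{cor} or Theorem~\ref{four}.
\end{itemize}
The coordinates $x^i$ have to be unwrapped, because \eqref{emb} is polynomial in them. Quotients by translations and metrics with a rotation axis are therefore covered only locally, and our results do not improve the embedding \cite{kerr} of the Kerr metric. We have also not determined the class in the special cases where $K$ is degenerate or $\rho=1$.

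It was conjectured in \cite{smfp} that a surface whose symmetry group has a $p$-dimensional center admits a bending with at least $p$ parameters. If the ambient space is kept fixed, this does not hold in general. Take the ellipsoid $\sum_{j=1}^p|z_j|^2/a_j^2=1$ in $\mathbb{C}^p=\R^{2p}$, with $p\geq2$ and distinct $a_j>0$. Its connected symmetry group is the $p$-torus, and its second fundamental form has rank $2p-1\geq3$ everywhere. The Beez--Killing theorem \cite{dt} states that a connected Euclidean hypersurface whose second fundamental form has rank at least three everywhere is determined by its metric up to a motion. So no piece of this ellipsoid can be bent in $\R^{2p}$. On the other hand, the surfaces \eqref{emb} have infinitely many bending parameters for every $k$, although they generically lack the translational symmetry of their metric. The number of bending parameters is therefore not controlled by the center alone, and any bound of the conjectured kind has to take the codimension into account.

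\end{document}
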